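\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}
\newtheorem{example}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\codeg}{codeg}

\begin{document}

\title{Log-concavity of graded dimensions of hook Specht modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the graded dimension of a hook Specht module is log-concave in every quantum characteristic $e\ge 3$, as conjectured by Hwang, Jang, Oh and Oh. We also extend their negative-heaviness theorem from hooks and two-line shapes to all partitions.
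\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The Specht modules of the Hecke algebra of the symmetric group at a primitive $e$-th root of unity carry a $\Z$-grading. By a theorem of Brundan, Kleshchev and Wang \cite{BKW}, the module labeled by a partition $\la$ has graded dimension
$$
F_\la(q)=\sum_T q^{\deg T},
$$
where $T$ runs over the standard tableaux of shape $\la$ and $\deg$ is a statistic depending on $e$.

The coefficients of $F_\la$ have been studied by Hwang, Jang, Oh and Oh \cite{HJOO} for \emph{thin} partitions, that is, for hooks and for shapes with at most two rows or two columns. They show that $F_\la$ is then unimodal, with only the occupied parity taken into account when $e=2$. For $e=2$ they also obtain log-concavity, from the real zeros of Jacobi polynomials. For $e\ge3$ the zeros need not be real. In that case they conjecture \cite[Conjecture 2(2)]{HJOO} that $F_\la$ is log-concave for two families: all hooks, and the two-row shapes $(m,n)$ with $m-n\equiv-1 \pmod e$.

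We prove this conjecture for hooks, with no restriction on $e\ge 3$ or on the size of the hook. The two-row family is not settled here, nor is the conjecture for arbitrary shapes at $e=2$ \cite[Conjecture 2(1)]{HJOO}.

The proof writes each difference $c_k^2-c_{k-1}c_{k+1}$ of products of coefficients as a sum of multiplicities of the trivial representation in virtual $\slt$-modules. A symmetry of the Weyl integral shows that such a multiplicity can be negative only for one parity pattern. The negative terms are then absorbed by explicit positive ones.

Section 2 contains this argument, in the setting of subsets of a set with weights $0,\pm1$. It is applied to hooks in section 3. In section 4 we treat arbitrary partitions. There we deduce from the relative hard Lefschetz theorem that the negative-heaviness inequalities, proved for thin shapes in \cite[Corollary 7.10]{HJOO}, always hold.

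\section{$\slt$-characters and log-concavity}

A Laurent polynomial $\sum_k c_kq^k$ with nonnegative coefficients is \emph{log-concave} if its support is an interval and $c_k^2\ge c_{k-1}c_{k+1}$ for all $k$. A \emph{weighted set} is a finite set $\Omega$ with a function $\wt:\Omega\to\{0,1,-1\}$. It has \emph{type} $(a,b,g)$ if it has $a$, $b$ and $g$ elements of weight $0$, $1$ and $-1$ respectively. The weight of a subset is the sum of the weights of its elements. Binomial coefficients vanish outside their usual range.

\subsection{}
Let $E$ be a weighted set of type $(a,b,g)$, where $a$ is even and $b\equiv g\pmod 2$. Let $n_r$ be the number of subsets of $E$ of size $|E|/2$ and weight $\wt(E)/2+r$. Taking complements gives $n_r=n_{-r}$, so $\sum_r n_rz^{2r}$ is a virtual $\slt$-character. The trivial representation occurs in it with multiplicity
$$
D(a,b,g):=n_0-n_1 .
$$

\begin{lem}\label{lem:sign}
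If $a\ge2$ then $D(a,b,g)\ge0$.
\end{lem}

\begin{proof}
Encode a subset of $E$ by signs $\varepsilon_x=\pm1$, $x\in E$. Then $n_r$ counts the sign vectors with $\sum\varepsilon_x=0$ and $\sum\varepsilon_x\wt(x)=2r$. Hence it is the coefficient of $\exp(2r\sqrt{-1}\,\phi)$ in the trigonometric polynomial $\prod_{x\in E}2\cos(\theta+\wt(x)\phi)$. Write $\langle\,\cdot\,\rangle$ for the mean over $(\theta,\phi)\in(\mathbb{R}/2\pi\Z)^2$, and put
$$
K=\cos^b(\theta+\phi)\cos^g(\theta-\phi).
$$
Since $1-\cos2\phi=2\sin^2\phi$, we obtain
$$
D(a,b,g)=2^{a+b+g+1}\big\langle K\cos^a\theta\,\sin^2\phi\big\rangle .
$$
When $b$ and $g$ are even, the integrand is nonnegative.

Suppose that $b$ and $g$ are odd. The substitution $(\theta,\phi)\mapsto(\frac\pi2-\phi,\frac\pi2-\theta)$ preserves the mean and exchanges $\cos\theta$ with $\sin\phi$. It fixes $\theta-\phi$ and sends $\theta+\phi$ to $\pi-(\theta+\phi)$, so it sends $K$ to $-K$. Averaging the two expressions for $D(a,b,g)$ gives
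$$
D(a,b,g)=2^{a+b+g}\big\langle K\cos^2\theta\,\sin^2\phi\,(\cos^{a-2}\theta-\sin^{a-2}\phi)\big\rangle .
$$
Now $K$ is a square times $\cos(\theta+\phi)\cos(\theta-\phi)=\cos^2\theta-\sin^2\phi$. As $a-2$ is even and nonnegative,
$$
(\cos^2\theta-\sin^2\phi)(\cos^{a-2}\theta-\sin^{a-2}\phi)\ge0 ,
$$
so the integrand is again nonnegative.
\end{proof}

The lemma fails for $a=0$ when $b$ and $g$ are odd, because then $n_0=0$ and $n_1>0$.

\subsection{}
Fix a weighted set $\Omega$ of type $(\alpha,\beta,\gamma)$ and an integer $0\le m\le|\Omega|$. Let $c_k$ be the number of $m$-element subsets of $\Omega$ of weight $k$.

We fix $k$ as well. Below, the index $l$ runs over the integers congruent to $m-k$ modulo $2$. For each such $l$, put
$$
p=\frac{m-l+k}{2},\qquad r=\frac{m-l-k}{2},\qquad W_l=\binom{\beta}{p}\binom{\gamma}{r}.
$$
Thus the subsets counted by $c_k$ are those of type $(l,p,r)$ for some $l$. Lowering $l$ by $2$ raises both $p$ and $r$ by $1$. If $W_l\ne0$, define
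\begin{equation}\label{eq:kappa}
\kappa_l=\frac{\beta+1}{(p+1)(\beta-p+1)}+\frac{\gamma+1}{(r+1)(\gamma-r+1)},
\qquad
A_l=\binom{\alpha}{l}\Big(1+\frac{l(\alpha-l)}{2}\,\kappa_l\Big).
\end{equation}
If $W_l=0$, put $\kappa_l=A_l=0$. Finally, let
$$
P_l=A_lW_l^2,\qquad N_l=\binom{\alpha}{l-1}W_lW_{l-2}.
$$
All the numbers $P_l$ and $N_l$ are nonnegative.

\begin{lem}\label{lem:lower}
We have $c_k^2-c_{k-1}c_{k+1}\ge\sum_l(P_l-N_l)$.
\end{lem}

\begin{proof}
The left hand side is a signed count of ordered pairs $(S,T)$ of $m$-element subsets. A pair of weights $(k,k)$ counts $+1$, and a pair of weights $(k+1,k-1)$ counts $-1$.

Group the pairs according to $I=S\cap T$ and the symmetric difference $E=S\triangle T$. Let $E$ have type $(a,b,g)$. The equations $2|I|+|E|=2m$ and $2\wt(I)+b-g=2k$ show that $b\equiv g\pmod2$ and that $a$ is even. A pair in the group is determined by the half $S\smallsetminus I$ of $E$, so the group contributes $D(a,b,g)$. Let $\Delta_a$ be the total contribution of the groups with a given $a$. By Lemma \ref{lem:sign},
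$$
c_k^2-c_{k-1}c_{k+1}\ge\Delta_0+\Delta_2 .
$$
We compute these two terms. Write $S_0$ and $T_0$ for the weight zero parts of $S$ and $T$, and abbreviate $X_i=\binom\beta i$, $Y_i=\binom\gamma i$.

If $a=0$ then $S_0=T_0$. In a positive pair both sets have type $(l,p,r)$. In a negative pair the types are $(l-1,p+1,r)$ and $(l-1,p,r+1)$, and $X_{p+1}Y_rX_pY_{r+1}=W_lW_{l-2}$. Therefore
\begin{equation}\label{eq:Delta0}
\Delta_0=\sum_l\Big(\binom\alpha lW_l^2-N_l\Big).
\end{equation}

Let $a=2$, and for $j\in\Z$ put $L_j=\frac12j(\alpha-j)\binom\alpha j$. There are $2L_j$ choices of $(S_0,T_0)$ with sizes $(j,j)$. There are $L_j$ choices with sizes $(j+1,j-1)$, and as many with sizes $(j-1,j+1)$.

For $j=l-1$, the pairs with unequal sizes are positive and those with equal sizes are negative. There are $2L_{l-1}W_lW_{l-2}$ of each kind, so they cancel. For $j=l$, the pairs with equal sizes are positive and the others are negative. Together they contribute
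$$
L_l\big(2X_p^2Y_r^2-X_{p-1}X_{p+1}Y_r^2-X_p^2Y_{r-1}Y_{r+1}\big).
$$
This vanishes if $W_l=0$. Otherwise it equals $L_l\kappa_lW_l^2$, by the identity
$$
1-\frac{X_{p-1}X_{p+1}}{X_p^2}=\frac{\beta+1}{(p+1)(\beta-p+1)}
$$
and its analogue for $Y$. Hence $\Delta_2=\sum_lL_l\kappa_lW_l^2$. Adding \eqref{eq:Delta0} proves the lemma.
\end{proof}

\begin{thm}\label{thm:subsets}
If $\alpha\ge\max(\beta,\gamma)$ then $\sum_kc_kq^k$ is log-concave.
\end{thm}

\begin{proof}
If $\alpha=0$ then $\Omega$ is empty, so assume $\alpha\ge1$.

We first check that the support is an interval. Let $S$ be an $m$-element subset whose weight is not maximal. There are $x\in S$ and $y\notin S$ with $\wt(y)>\wt(x)$. If the difference is $1$, replace $x$ by $y$. If it is $2$, choose $z$ of weight zero, and replace $z$ by $y$ if $z\in S$, or $x$ by $z$ if $z\notin S$. In every case the weight of $S$ rises by exactly one.

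By Lemma \ref{lem:lower}, it remains to show that $\sum_lN_l\le\sum_lP_l$. We divide each $P_l$ equally among those of the two terms $N_l$, $N_{l+2}$ that are nonzero. Thus each of them receives $\sigma_lP_l$, where $\sigma_l=\frac12$ if both are nonzero and $\sigma_l=1$ otherwise. It suffices to prove that
\begin{equation}\label{eq:cover}
N_l\le\sigma_lP_l+\sigma_{l-2}P_{l-2}
\end{equation}
whenever $N_l\ne0$. In that case $1\le l\le\alpha+1$ and $W_l,W_{l-2}>0$.

\smallskip
\emph{Case 1: $2\le l\le\alpha$.} We claim that $\sigma_jA_j\ge\binom\alpha j$ for $j\in\{l,l-2\}$. If $j=0$ or $j=\alpha$ then $\sigma_j=1$, because $N_0$, respectively $N_{\alpha+2}$, vanishes. The claim is then clear.

Otherwise $0<j<\alpha$, and this forces $\alpha\ge3$. We have $(p+1)(\beta-p+1)\le(\beta+2)^2/4$, and likewise for $\gamma$. The function $(x+1)/(x+2)^2$ decreases for $x\ge0$, and $\beta,\gamma\le\alpha$. Hence $\kappa_j\ge8(\alpha+1)/(\alpha+2)^2$, and
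$$
\frac{j(\alpha-j)}{2}\,\kappa_j\ge\frac{4(\alpha^2-1)}{(\alpha+2)^2}\ge1 .
$$
So $A_j\ge2\binom\alpha j$, which proves the claim.

Next,
$$
\binom{\alpha}{l-1}^2\Big/\Big(\binom\alpha l\binom\alpha{l-2}\Big)
=\frac{l}{l-1}\cdot\frac{\alpha-l+2}{\alpha-l+1}\le4 .
$$
The inequality between arithmetic and geometric means now gives
$$
N_l\le\binom\alpha lW_l^2+\binom\alpha{l-2}W_{l-2}^2 ,
$$
and \eqref{eq:cover} follows from the claim.

\smallskip
\emph{Case 2: $l=1$.} Let $p,r$ be the integers attached to the index $1$. Then
$$
N_1=\frac{(\beta-p)(\gamma-r)}{(p+1)(r+1)}\,W_1^2\le\frac{\alpha^2}{(p+1)(r+1)}\,W_1^2 .
$$
By \eqref{eq:kappa} we have $\kappa_1\ge\frac1{p+1}+\frac1{r+1}$, so
$$
(p+1)(r+1)A_1\ge\alpha(p+1)(r+1)+\frac{\alpha(\alpha-1)}2\,(p+r+2).
$$
If $p,r\ge1$, the right hand side is at least $2\alpha^2$, and $N_1\le\frac12P_1$. If $p=0$ or $r=0$, it is at least $\alpha^2$, and $N_1\le P_1$. In the latter case $W_3=0$, so $N_3=0$ and $\sigma_1=1$. Either way $N_1\le\sigma_1P_1$.

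\smallskip
\emph{Case 3: $l=\alpha+1$.} Let $p,r$ be the integers attached to the index $\alpha-1$, and put $p'=\beta-p$, $r'=\gamma-r$. Then
$$
N_{\alpha+1}=\frac{(\beta-p')(\gamma-r')}{(p'+1)(r'+1)}\,W_{\alpha-1}^2,
\qquad
A_{\alpha-1}\ge\alpha+\frac{\alpha(\alpha-1)}2\Big(\frac1{p'+1}+\frac1{r'+1}\Big).
$$
If $p'=0$ or $r'=0$ then $W_{\alpha-3}=0$, so $N_{\alpha-1}=0$ and $\sigma_{\alpha-1}=1$. The estimates of Case 2, with $p',r'$ in place of $p,r$, therefore give $N_{\alpha+1}\le\sigma_{\alpha-1}P_{\alpha-1}$.
\end{proof}

\begin{rem}
When $\beta=\gamma$, the hypothesis of Theorem \ref{thm:subsets} cannot be weakened: for $m=1$ the coefficients are $\beta,\alpha,\beta$.
\end{rem}

\begin{rem}
Sorting pairs by their symmetric difference is a standard device in proofs of log-concavity; see for instance \cite{Kr}. Rewriting a duplicated integral so that its integrand has a sign is familiar from correlation inequalities \cite{Gi}.
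\end{rem}

\section{Hook Specht modules}

\subsection{}
Fix $e\ge2$. We draw Young diagrams in the English way, and the node in row $i$ and column $j$ has \emph{residue} $j-i$ modulo $e$. Let $A$ be a removable node of a partition $\mu$. Among the nodes with the same residue as $A$ that lie in rows strictly below $A$, count those that are addable for $\mu$ and subtract the number that are removable. Call the result $d_A(\mu)$.

Let $T$ be a standard tableau with $n$ nodes. Let $A_k$ be the node containing $k$, and let $\mu_k$ be the shape filled by $1,\dots,k$. The degree of \cite[\S3.5]{BKW} is
$$
\deg T=\sum_{k=1}^n d_{A_k}(\mu_k).
$$
The \emph{codegree} $\codeg T$ is defined in the same way, using the rows strictly above $A_k$.

Write $[\mathsf P]$ for $1$ or $0$ according as the statement $\mathsf P$ is true or false. We make $\Omega_n=\{2,\dots,n\}$ into a weighted set by putting
$$
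\wt(k)=[\,e\mid k\,]-[\,e\mid k-1\,].
$$
Up to normalization, the next formula is \cite[(5.16)]{HJOO}. We include its short proof.

\begin{lem}\label{lem:hook}
Let $\la=(m+1,1^{n-m-1})$. Then
$$
F_\la(q)=q^{\lfloor m/e\rfloor}\sum_{S\subset\Omega_n,\ |S|=m}q^{\wt(S)}.
$$
\end{lem}

\begin{proof}
A standard tableau of shape $\la$ is determined by the set $S\subset\Omega_n$ of its entries outside the first column, and every $m$-element subset occurs.

If $k\notin S$, the only addable or removable node below $A_k$ is the one directly under it. That node has a different residue, so $k$ contributes $0$.

If $k\in S$, write $\mu_k=(a+1,1^b)$ with $a\ge1$ and $k=a+b+1$. The node $A_k$ has residue $a$. Below it lies the addable node $(b+2,1)$, of residue $-b-1$. When $b\ge1$ there are also the removable node $(b+1,1)$, of residue $-b$, and the addable node $(2,2)$, of residue $0$. Hence
$$
d_{A_k}(\mu_k)=[\,e\mid k\,]-[\,e\mid k-1\,]+[\,e\mid a\,].
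$$
This also holds for $b=0$, since the last two terms then cancel. As $k$ runs through $S$, the integer $a$ runs through $1,\dots,m$. Thus $\deg T=\wt(S)+\lfloor m/e\rfloor$.
\end{proof}

\begin{thm}\label{thm:hook}
Let $e\ge3$ and let $\la$ be a hook. Then $F_\la(q)$ is log-concave.
\end{thm}

\begin{proof}
Let $n=|\la|$, and let $(\alpha,\beta,\gamma)$ be the type of $\Omega_n$. Then $\beta=\lfloor n/e\rfloor$ and $\gamma=\lfloor(n-1)/e\rfloor\le\beta$. Since $e\ge3$, the integers $je-1$ with $1\le j\le\beta$ lie in $\Omega_n$ and have weight zero. So $\alpha\ge\beta$, and the theorem follows from Lemma \ref{lem:hook} and Theorem \ref{thm:subsets}.
\end{proof}

\begin{example}
Let $e=3$ and $\la=(4,1,1,1)$. Then $\Omega_7$ has type $(2,2,2)$, and
$$
F_\la(q)=2q^{-1}+4+8q+4q^2+2q^3 .
$$
Since $4^2=2\cdot8$, the inequalities of Theorem \ref{thm:hook} need not be strict. Also, $F_\la(q)=2q\big(1+(q+1+q^{-1})^2\big)$ has no real zeros.
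\end{example}

\begin{question}
Is there an analogue of Lemma \ref{lem:sign} for the two-row shapes $(m,n)$ with $m-n\equiv-1\pmod e$?
\end{question}

\section{Arbitrary partitions}

\subsection{}
In this section $e\ge2$, and $\la$ is any partition of $n$. Let $w$ be its $e$-weight and $\la'$ its transpose. By an \emph{$\slt$-character} we mean a sum of polynomials $q^s+q^{s-2}+\dots+q^{-s}$ with $s\ge 0$. We use three known facts.

\begin{enumerate}
\item For every standard tableau $T$ of shape $\la$ one has $\deg T+\codeg T=w$ \cite[Lemma 3.12]{BKW}. Transposition exchanges degree and codegree. Hence
$$
F_{\la'}(q)=\sum_Tq^{\codeg T}=q^wF_\la(q^{-1}).
$$

\item The Chevalley generator $f_i$ of $U_q(\widehat{\mathfrak{sl}}_e)$ acts on Fock space by adding a node of residue $i$. The coefficient is $q$ raised to the contribution of that node to the codegree. The vector $|\emptyset\rangle$ generates the basic representation, whose canonical basis has the form $G(\mu)=\sum_\nu d_{\nu\mu}(q)|\nu\rangle$ with $d_{\nu\mu}\in\Z[q]$; see \cite{LLT}. The polynomials $d_{\nu\mu}$ have nonnegative coefficients \cite{VV}.

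\item Let $b$ be a canonical basis element of $U_q^-(\widehat{\mathfrak{sl}}_e)$. Its coefficient in a monomial $f_{i_1}\cdots f_{i_n}$ is the graded multiplicity of a simple perverse sheaf in $R\pi_*\mathbb{C}_X[\dim X]$, where $X$ is smooth and $\pi$ is projective \cite{Lu}. The vector $b|\emptyset\rangle$ is either zero or one of the $G(\mu)$ \cite{GL}.
\end{enumerate}

The following argument is in the spirit of the proof of top-heaviness for Bruhat intervals by Bj\"orner and Ekedahl \cite{BE}.

\begin{thm}\label{thm:heavy}
Write $F_\la(q)=\sum_ia_iq^i$, and let $i<j$ be integers of the same parity. Then $a_i\le a_j$ if $i+j\le0$, and $a_i\ge a_j$ if $i+j\ge2w$.
\end{thm}

\begin{proof}
By the decomposition theorem and the relative hard Lefschetz theorem \cite[6.2.5, 6.2.10]{BBD}, the graded multiplicities in (3) are $\slt$-characters. Summing over all monomials of length $n$, we get
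$$
(f_0+\dots+f_{e-1})^n|\emptyset\rangle=\sum_\mu\chi_\mu(q)\,G(\mu),
$$
where each $\chi_\mu$ is an $\slt$-character. By (1) and (2), the coefficient of $|\la'\rangle$ on the left is $F_\la$. Therefore $F_\la=\sum_\mu d_{\la'\mu}\chi_\mu$ is a sum of terms $q^s\chi$, with $s\ge0$ and $\chi$ an $\slt$-character.

If $i+j\le0$ then $|j-s|\le|i-s|$. So in each such term the coefficient of $q^i$ is at most that of $q^j$. This proves the first inequality. The second is the first one for $\la'$ and the pair $w-j<w-i$, by (1).
\end{proof}

Applying the theorem to the pair $w-s<w+s$ gives

\begin{cor}
For every partition $\la$ and every $e\ge2$, the polynomial $q^{-w}F_\la(q)$ is negative-heavy: for each $s\ge1$, its coefficient of $q^{-s}$ is at least its coefficient of $q^s$.
\end{cor}

\begin{cor}
If $w\le3$, then the coefficients of $F_\la$ in even degrees form a unimodal sequence, and so do those in odd degrees.
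\end{cor}

\begin{proof}
Theorem \ref{thm:heavy} gives $a_{i-1}\le a_{i+1}$ for $i\le0$, and $a_{i-1}\ge a_{i+1}$ for $i\ge w$. In each parity at most one step lies between these two ranges. The sequence is unimodal whichever way that step goes.
\end{proof}

\end{document}
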